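\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Monochromatic triangle packings in three-colored complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Erd\H{o}s' problem of packing edge-disjoint monochromatic triangles in an edge-colored complete graph. For two colors, Gruslys and Letzter proved with computer assistance that $n^2/12+o(n^2)$ such triangles can be guaranteed.

We solve the problem for three colors. For every sufficiently large $n$ we determine the exact minimum, which is $n^2/32+O(n)$, and we show that it is attained only by balanced blow-ups of $3$-colorings of $K_{16}$ with no monochromatic triangle. As a consequence, we also solve the three-color version of Jacobson's problem, in which all triangles must have the same color.

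The proof discharges in the dual linear program and uses no computation. We also give bounds for any number of colors.
\end{abstract}

\section{Introduction}

Ramsey's theorem guarantees a monochromatic triangle in every large edge-colored complete graph, and it is natural to ask how many can be found with no edge in common. By an \emph{$r$-coloring} we always mean a map $\chi\colon E(K_n)\to[r]$. We write $\nu(\chi)$ for the largest number of pairwise edge-disjoint monochromatic triangles in $\chi$, and $f_r(n)$ for the minimum of $\nu(\chi)$ over all $r$-colorings of $K_n$. The fractional analogue $\nu^*(\chi)$ is the largest total of a non-negative weighting of the monochromatic triangles in which the triangles through any one edge weigh at most $1$.

The graph $K_n$ together with its monochromatic triangles is a two-dimensional simplicial complex, as studied by Delcourt, Lesgourgues, and Postle~\cite{DLP}. In our complexes an edge may lie in no allowed triangle, so we look for a large packing rather than a decomposition. We review what is known for two colors and for more colors before stating our results.

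\subsection{Two colors}

Color a balanced complete bipartite graph red and all other edges blue. This shows that $f_2(n)\le n^2/12$, and Erd\H{o}s~\cite{Erd} conjectured that the bound is asymptotically sharp. Erd\H{o}s, Faudree, Gould, Jacobson, and Lehel~\cite{EFGJL} proved a lower bound of $3n^2/55+o(n^2)$, which Keevash and Sudakov~\cite{KS} raised to $n^2/12.89+o(n^2)$. Tyomkyn~\cite{Tyo} proved the conjecture when one color class is triangle-free, and Gruslys and Letzter~\cite{GL} proved it in full. The last three results all rest on computer searches through colorings of small complete graphs. A related conjecture of Jacobson (see~\cite{EFGJL,GL}) asserts that one can always find $n^2/20+o(n^2)$ edge-disjoint triangles of a single color.

\subsection{More colors}

Call a coloring \emph{good} if it has no monochromatic triangle, and let $N_r$ be the largest order of a complete graph with a good $r$-coloring. Define
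\[
a_0:=1,\qquad a_k:=k\,a_{k-1}+1\quad(k\ge1),
\]
so that $a_1,a_2,a_3,a_4=2,5,16,65$, and $a_k=\lfloor e\,k!\rfloor$ for $k\geq1$. Greenwood and Gleason~\cite{GG} proved that $N_r\le a_r$, and that $N_2=5$ and $N_3=16$.

Let $\kappa$ be a coloring of the complete graph on $[k]$. A coloring of $K_n$ is a \emph{blow-up} of $\kappa$ if there is a vertex partition $V_1,\dots,V_k$ such that, for $j\ne l$, all edges between $V_j$ and $V_l$ have color $\kappa(jl)$. Edges inside the parts may have any colors. A partition, or a blow-up, is \emph{balanced} if the part sizes differ by at most one. Let $g_k(n)=n^2/(2k)+O(n)$ be the number of edges inside the parts of a balanced partition into $k$ parts.

Blow-ups of good colorings give $f_r(n)\le g_{N_r}(n)$. The best lower bound we know of for $r\ge3$ is half of this. It follows from the theorem of Liu, Pikhurko, and Sousa~\cite{LPS} on decompositions into single edges and monochromatic cliques. Its asymptotic form also follows from Tur\'an's theorem together with results of Krivelevich~\cite{Kri} and of Haxell and R\"odl~\cite{HR}. Thus $f_3(n)$ was known to lie between roughly $n^2/64$ and $n^2/32$. To our knowledge, $f_r(n)$ had not been determined, even asymptotically, for any $r\ge 3$.

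\subsection{Main results}

We determine $f_3(n)$ exactly for large $n$, along with all extremal colorings.

\begin{thm}\label{thm:main}
For every sufficiently large $n$, every $3$-coloring $\chi$ of $K_n$ satisfies
\[
\nu(\chi)\ge g_{16}(n).
\]
Equality holds if and only if $\chi$ is a balanced blow-up of a good $3$-coloring of $K_{16}$.
\end{thm}

Up to relabeling, there are exactly two good $3$-colorings of $K_{16}$~\cite{KaSt}, although we will not need this. Theorem~\ref{thm:main} also settles the three-color version of Jacobson's problem.

\begin{cor}\label{cor:same}
For every sufficiently large $n$, every $3$-coloring of $K_n$ contains $\lceil g_{16}(n)/3\rceil=n^2/96+O(n)$ edge-disjoint triangles of the same color, and this is best possible.
\end{cor}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:main} and the pigeonhole principle. For sharpness, take a balanced blow-up of a good $3$-coloring of $K_{16}$, and distribute the $g_{16}(n)$ edges inside its parts as evenly as possible among the three colors. Every triangle of color $i$ contains one of these edges, and that edge has color $i$.
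\end{proof}

The core of the proof is a fractional bound that holds for every $n$.

\begin{thm}\label{thm:frac}
Let $\chi$ be an $r$-coloring of $K_n$. If $r\ge3$, then
\[
\nu^*(\chi)\ge \frac{n^2}{2a_r}-\frac n2 .
\]
If $r=2$, then $\nu^*(\chi)\ge (n^2-5n)/12$.
\end{thm}

For $r=2$ this gives a short, computer-free proof of Erd\H{o}s' conjecture; the result in that case is of course due to Gruslys and Letzter~\cite{GL}. For $r\ge4$ the number $N_r$ is unknown, but we can locate $f_r(n)$ in terms of it to within a factor of $3/2$.

\begin{prop}\label{prop:allr}
For every fixed $r\geq 2$, we have $\dfrac{n^2}{3N_r}-o(n^2)\le f_r(n)\le g_{N_r}(n)$.
\end{prop}

\subsection{Proof overview}

Our starting point is the dual linear program, as in~\cite{DLP}, and our argument resembles the method of ``discharging in the dual''. Delcourt and Postle~\cite{DP} introduced it to prove Nash-Williams' conjecture, and it was adapted to Latin squares in~\cite{ABLP} and to simplicial complexes in~\cite{DLP}. One passes to a dual weighting of the edges. Edges of large weight then support edges of small weight through the allowed triangles, in shares normalized by degrees in the graph of edges of small weight.

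In those papers, a minimum degree or codegree condition ensures that enough charge arrives. We have no such condition, and we proceed in two steps. First, we cut the dual weighting at a suitable level, which leaves only three kinds of edges: light, medium, and heavy (Lemma~\ref{lem:label}). Second, we bound the charge received by induction on the number of colors. This is possible because the light neighborhood of a vertex in color $i$ spans no light edge of color $i$. The outcome is Proposition~\ref{prop:key}, a weighted form of the Greenwood--Gleason bound, from which Theorem~\ref{thm:frac} follows at once.

For three colors, the resulting inequality has slack on the medium edges. Hence a nearly extremal coloring is close to a blow-up (Proposition~\ref{prop:stab}), and in such a coloring we construct the packing directly.

\section{Preliminaries}

We use three standard results.

\begin{thm}[Haxell--R\"odl~\cite{HR}]\label{thm:HR}
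For every $\varepsilon>0$ and every sufficiently large $n$, the triangle packing number and the fractional triangle packing number of any $n$-vertex graph differ by at most $\varepsilon n^2$.
\end{thm}

Applied to each color class, this gives $\nu(\chi)\ge\nu^*(\chi)-o(n^2)$ for fixed $r$.

\begin{thm}[Erd\H{o}s--Simonovits; see~\cite{Sim}]\label{thm:ES}
For every $k\geq2$ and $\varepsilon>0$ there is $\gamma>0$ such that the following holds for large $n$. Every $K_{k+1}$-free graph with $n$ vertices and at least $(1-1/k-\gamma)n^2/2$ edges has a balanced partition into $k$ parts in which all but at most $\varepsilon n^2$ of the pairs from different parts are edges.
\end{thm}

\begin{thm}[H\"aggkvist--Janssen~\cite{HJ}]\label{thm:HJ}
If every edge of $K_p$ is given a list of at least $p$ elements, then one element can be chosen from each list so that edges sharing a vertex receive different elements.
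\end{thm}

We now describe the only information that we keep from the dual linear program.

\begin{definition}\label{def:label}
A \emph{labeling} of a coloring $\chi$ declares each edge to be \emph{light}, \emph{medium}, or \emph{heavy}, in such a way that whenever two edges of a monochromatic triangle are light, the third is heavy.
\end{definition}

Cutting a fractional cover at thresholds is a familiar way to round it; see for example~\cite{Kri,LZ}. Here we use it to bound the value of the cover from below.

\begin{lem}\label{lem:label}
Every coloring $\chi$ has a labeling whose numbers $m$ of medium edges and $h$ of heavy edges satisfy
\[
m+3h\le 3\nu^*(\chi).
\]
\end{lem}

\begin{proof}
By linear programming duality, there is $y\colon E(K_n)\to[0,1]$ with total $\nu^*(\chi)$ that sums to at least $1$ on every monochromatic triangle. For $t\in(0,1/3)$, call an edge $e$ light if $y(e)<t$, heavy if $y(e)>1-2t$, and medium otherwise. This is a labeling. Let $m_t$ and $h_t$ count its medium and heavy edges.

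An edge $e$ contributes $\mathbf 1[y(e)\ge t]+2\cdot\mathbf 1[y(e)>1-2t]$ to $m_t+3h_t$. The integral of this expression over $t\in(0,1/3)$ is
\[
\min\{y(e),1/3\}+\max\{y(e)-1/3,\,0\}=y(e).
\]
Hence $\int_0^{1/3}(m_t+3h_t)\,dt=\nu^*(\chi)$, and some $t$ has $m_t+3h_t\le3\nu^*(\chi)$.
\end{proof}

\section{Discharging}

The induction passes to neighborhoods and changes the weights of the vertices, so we work in the following more general setting.

\begin{definition}
An \emph{$r$-system} consists of a finite set $V$ and pairwise edge-disjoint triangle-free graphs $L_1,\dots,L_r$ on $V$. Write $\Gamma_i(u)$ for the neighborhood of $u$ in $L_i$. An ordered pair $(u,v)\in V^2$, where $u=v$ is allowed, is
\begin{itemize}
\item \emph{light} if $uv$ is an edge of some $L_i$, and \emph{non-light} otherwise;
\item \emph{$i$-linked} if $\Gamma_i(u)\cap\Gamma_i(v)\ne\emptyset$.
\end{itemize}
Its \emph{rank} $k(u,v)$ is the number of $i\in[r]$ for which it is $i$-linked.
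\end{definition}

\begin{prop}\label{prop:key}
For every $r\ge0$, every $r$-system, and every $\omega\colon V\to[0,\infty)$,
\[
\sum_{(u,v)\text{ non-light}}a_{k(u,v)}\,\omega(u)\omega(v)\ \ge\ \Big(\sum_{v\in V}\omega(v)\Big)^2 .
\]
\end{prop}

Suppose that the $L_i$ are the color classes of a good coloring and $\omega\equiv1$. Then only the diagonal pairs are non-light, and we recover $N_r\le a_r$. When $r=1$ and $\omega\equiv1$, we recover the triangle-free case of a lemma of F\"uredi~\cite{Fur}: at least $e(L_1)-|V|/2$ unordered pairs of distinct vertices have a common neighbor. Allowing arbitrary vertex weights is in the spirit of Motzkin and Straus~\cite{MS}.

\subsection{Discharging rule}

Fix an $r$-system and a strictly positive $\omega$. Put $d_i(u):=\sum_{x\in\Gamma_i(u)}\omega(x)$. We give each light pair $(u,v)$ the charge $-\omega(u)\omega(v)$, and each non-light pair the charge $(a_{k(u,v)}-1)\,\omega(u)\omega(v)$. Proposition~\ref{prop:key} says precisely that the total charge is non-negative.

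\begin{definition}[Discharging rule]\label{def:rule}
Let $(u,v)$ be a non-light pair of rank $k\ge1$. For every $i\in[r]$ and every $x\in\Gamma_i(u)\cap\Gamma_i(v)$, the pair $(u,v)$ sends to the vertex $x$, \emph{in color $i$}, the amount
\[
a_{k-1}\cdot\frac{\omega(u)\,\omega(v)\,\omega(x)}{\sqrt{d_i(u)\,d_i(v)}} .
\]
We write $\Delta_i(x)$ for the total that $x$ receives in color $i$.
\end{definition}

This resembles the proportional rule in~\cite{DP,DLP}. We first check that the senders can afford it.

\begin{lem}\label{lem:send}
No non-light pair sends more than its initial charge.
\end{lem}

\begin{proof}
Let $(u,v)$ be non-light, of rank $k$. If $k=0$, then it has charge $0$ and sends nothing. Otherwise, consider one of the $k$ colors $i$ in which it is linked. The $\omega$-weight of $\Gamma_i(u)\cap\Gamma_i(v)$ is at most $\min\{d_i(u),d_i(v)\}\le\sqrt{d_i(u)d_i(v)}$, so the pair sends at most $a_{k-1}\omega(u)\omega(v)$ in color $i$. Summing over these colors gives at most $k\,a_{k-1}\omega(u)\omega(v)=(a_k-1)\omega(u)\omega(v)$.
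\end{proof}

\subsection{The charge received}

We next show that the charge collected in color $i$ pays for all light pairs of that color.

\begin{lem}\label{lem:receive}
Let $r\geq1$, and assume that Proposition~\ref{prop:key} holds for $(r-1)$-systems. Then, for every $i\in[r]$,
\[
\sum_{x\in V}\Delta_i(x)\ \ge\ 2\sum_{xu\in E(L_i)}\omega(x)\omega(u).
\]
\end{lem}

\begin{proof}
Fix $x$ and let $S:=\Gamma_i(x)$. The graphs $L_j[S]$ with $j\ne i$ form an $(r-1)$-system on $S$. Since $L_i$ is triangle-free, $S$ spans no edge of $L_i$. Therefore a pair in $S^2$ is non-light in the smaller system exactly when it is non-light in the original one. Moreover, every $(u,v)\in S^2$ is $i$-linked through $x$ in the original system, so its rank in the smaller system is at most $k(u,v)-1$.

For $u\in S$ we have $d_i(u)\ge\omega(x)>0$, so we may define $\omega'(u):=\omega(u)/\sqrt{d_i(u)}$. Let $\sigma:=\sum_{u\in S}\omega'(u)$. We apply Proposition~\ref{prop:key} to the smaller system with the weights $\omega'$. As the sequence $(a_k)$ is increasing, this gives
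\[
\Delta_i(x)=\omega(x)\sum_{\substack{(u,v)\in S^2\\ \text{non-light}}}a_{k(u,v)-1}\,\omega'(u)\omega'(v)\ \ge\ \omega(x)\,\sigma^2 .
\]
Now $\sigma^2\ge2\sigma\sqrt{d_i(x)}-d_i(x)$ and $d_i(x)=\sum_{u\in S}\omega(u)$. Hence
\[
\Delta_i(x)\ \ge\ \sum_{u\in\Gamma_i(x)}\omega(x)\omega(u)\left(2\sqrt{\frac{d_i(x)}{d_i(u)}}-1\right).
\]
Sum this over $x$. An edge $xu$ of $L_i$ appears once for each of its ends. With $\theta:=\sqrt{d_i(x)/d_i(u)}$, its two terms add up to $\omega(x)\omega(u)(2\theta+2/\theta-2)\ge2\omega(x)\omega(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on $r$. If $r=0$, then every pair is non-light of rank $0$, and equality holds. Let $r\ge1$. Deleting the vertices with $\omega(v)=0$ leaves the right-hand side unchanged and can only lower ranks, so we may assume that $\omega$ is strictly positive.

Apply the rule of Definition~\ref{def:rule}. By Lemma~\ref{lem:send}, every non-light pair ends with non-negative charge. Each edge of each $L_i$ gives two light pairs, so by Lemma~\ref{lem:receive} the vertices hold enough charge to cancel that of all light pairs. The total charge is therefore non-negative.
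\end{proof}

\subsection{Proof of the fractional bound}

\begin{cor}\label{cor:mh}
If a labeling of an $r$-coloring of $K_n$ has $m$ medium edges and $h$ heavy edges, then
\[
2a_{r-1}\,m+2a_r\,h\ \ge\ n^2-a_r\,n .
\]
\end{cor}

\begin{proof}
Let $L_i$ be the graph of light edges of color $i$. By Definition~\ref{def:label}, each $L_i$ is triangle-free, and a medium edge of color $i$ is not $i$-linked. So the $2m$ ordered pairs given by medium edges have rank at most $r-1$. The other non-light pairs are the $2h$ pairs given by heavy edges and the $n$ diagonal pairs, and these have rank at most $r$. Now apply Proposition~\ref{prop:key} with $\omega\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Take the labeling from Lemma~\ref{lem:label}. If $r\ge3$, then $a_{r-1}\le a_r/3$, and Corollary~\ref{cor:mh} gives
\[
n^2-a_rn\le\frac{2a_r}{3}(m+3h)\le2a_r\,\nu^*(\chi).
\]
If $r=2$, then it gives $n^2-5n\le4m+10h\le4(m+3h)\le12\nu^*(\chi)$.
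\end{proof}

\section{The exact result}

Theorems~\ref{thm:frac} and~\ref{thm:HR} already show that $f_3(n)\geq n^2/32-o(n^2)$. We now remove the error term. In this section all colorings have three colors, and $g(n):=g_{16}(n)$. We will use that $g(n)\le n^2/32$, and that $g(n)-g(n-1)=\lfloor (n-1)/16\rfloor\le n/16$.

\subsection{Good colorings on sixteen vertices}

The facts that we need all follow from $N_2=5$ and $N_3=16$.

\begin{lem}\label{lem:K16}
Let $\kappa$ be a good coloring of the complete graph on $[16]$, and let $j,l\in[16]$ be distinct.
\begin{enumerate}
\item Every vertex is incident with exactly five edges of each color.
\item If a good coloring on $[16]$ agrees with $\kappa$ on all edges that avoid $j$, then it equals $\kappa$.
\item For each color $i\ne\kappa(jl)$ there is a vertex $p$ with $\kappa(jp)=\kappa(lp)=i$.
\item There are at least four vertices $p\notin\{j,l\}$ with $\kappa(jp)\ne\kappa(lp)$.
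\end{enumerate}
\end{lem}

\begin{proof}
The neighbors of a vertex in one color span a good coloring in the other two colors, so there are at most five of them. As the vertex has degree $15$, we obtain (i).

By (i), for each $p\ne j$ the color of $jp$ is the unique color that occurs only four times on the other edges at $p$. This proves (ii). If (iii) failed, then recoloring $jl$ with $i$ would give a good coloring, contrary to (ii). For (iv), take the four vertices $p\ne l$ with $\kappa(jp)=\kappa(jl)$. None of them has $\kappa(lp)=\kappa(jl)$.
\end{proof}

A \emph{pattern} is a map $\pi\colon[16]\to[3]$. It \emph{imitates} the vertex $j$ if $\pi(l)=\kappa(jl)$ for all $l\ne j$. Let $G_\pi$ be the graph on $[16]$ whose edges are the pairs $jl$ with $\pi(j)=\pi(l)=\kappa(jl)$.

\begin{lem}\label{lem:pattern}
For every pattern $\pi$, the graph $G_\pi$ has an edge. If $\pi$ imitates no vertex, then $G_\pi$ has two disjoint edges.
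\end{lem}

\begin{proof}
Add a seventeenth vertex, joined to each $l$ in color $\pi(l)$. The monochromatic triangles of the new coloring correspond to the edges of $G_\pi$, and there is at least one because $N_3=16$.

A triangle of $G_\pi$ would be monochromatic under $\kappa$, so $G_\pi$ is triangle-free. Thus, if it has no two disjoint edges, then all its edges contain some vertex $j$. Replacing $j$ by the new vertex then gives a good coloring, and $\pi$ imitates $j$ by Lemma~\ref{lem:K16}(ii).
\end{proof}

\subsection{Stability}

Given sixteen disjoint sets, a \emph{transversal} is a choice of one vertex from each of them.

\begin{prop}\label{prop:stab}
For every $\varepsilon>0$ the following holds for large $n$. Let $\chi$ be a coloring of $K_n$ with $\nu(\chi)\le n^2/32$. Then there are a good coloring $\kappa$ on $[16]$ and a balanced partition $V_1,\dots,V_{16}$ such that at most $\varepsilon n^2$ edges $uv$ have $u\in V_j$, $v\in V_l$, $j\ne l$, and $\chi(uv)\ne\kappa(jl)$.
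\end{prop}

\begin{proof}
All asymptotic notation refers to $n\to\infty$ and is uniform in $\chi$. By Lemma~\ref{lem:label} and Theorem~\ref{thm:HR}, there is a labeling with $m+3h\le3n^2/32+o(n^2)$. In particular, $h\le n^2/32+o(n^2)$. Corollary~\ref{cor:mh} gives $10m+32h\ge n^2-16n$, and so
\[
\tfrac23\,m=\tfrac{32}{3}(m+3h)-(10m+32h)\le o(n^2).
\]
Hence there are at least $15n^2/32-o(n^2)$ light edges. They contain no monochromatic triangle, and therefore no $K_{17}$. By Theorem~\ref{thm:ES}, there is a balanced partition $V_1,\dots,V_{16}$ in which all but $o(n^2)$ of the edges between different parts are light.

Each transversal induces a coloring on $[16]$. Choose two transversals $K$ and $K'$ independently and uniformly at random. With probability $1-o(1)$, every edge in $K\cup K'$ that joins different parts is light. In that event, we can turn $K$ into $K'$ one vertex at a time, and every transversal along the way induces a good coloring. By Lemma~\ref{lem:K16}(ii), these colorings are all equal.

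By averaging over $K$, there is a good coloring $\kappa$ that a random transversal induces with probability $1-o(1)$. Thus, for all $j\ne l$, all but $o(n^2)$ of the edges between $V_j$ and $V_l$ have color $\kappa(jl)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a balanced blow-up of a good coloring of $K_{16}$, every monochromatic triangle uses an edge inside a part, so $\nu\le g(n)$. It therefore suffices to take any $\chi$ with $\nu(\chi)\le g(n)$, and to show that $\chi$ is such a blow-up and that $\nu(\chi)\ge g(n)$.

Set $\eta:=10^{-3}$, $\delta:=10^{-10}$, and $\varepsilon:=\eta\delta/2$, and let $n$ be large. Take $\kappa$ and $V_1,\dots,V_{16}$ from Proposition~\ref{prop:stab}.

\medskip\noindent\emph{Step 1: adjusting the partition.}
We say that a vertex $v$ \emph{follows} $j\in[16]$ if at most $\eta n$ vertices $w\neq v$ satisfy $w\in V_l$ and $\chi(vw)\ne\kappa(jl)$ for some $l\ne j$. Let $Y$ be the set of vertices that do not follow the index of their own part. Then $|Y|\le2\varepsilon n/\eta=\delta n$. Let $X\subseteq Y$ be the set of vertices that follow no index. Set $X$ aside, and move each vertex of $Y\setminus X$ to a part whose index it follows. The new parts $U_1,\dots,U_{16}$ satisfy
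\[
V_j\setminus Y\subseteq U_j\subseteq V_j\cup Y
\qquad\text{and}\qquad
\big||U_j|-n/16\big|\le2\delta n .
\]
A \emph{cross edge} joins $U_j$ to $U_l$ for some $j\ne l$, and it is \emph{faulty} if its color is not $\kappa(jl)$. There are at most $(\varepsilon+\delta)n^2\le2\delta n^2$ faulty edges, and each vertex lies in at most $(\eta+\delta)n\le2\eta n$ of them.

\medskip\noindent\emph{Step 2: triangles through $X$.}
For each $x\in X$ in turn, we find a matching $M_x$ of more than $n/16$ cross edges, each of which forms a monochromatic triangle with $x$. Different matchings will share no edge, so all these triangles will be edge-disjoint.

Let $s:=\lceil\eta n/40\rceil$. We first find a pattern $\pi$ that imitates no vertex, such that $x$ has at least $s$ edges of color $\pi(l)$ to $U_l$ for every $l$. Let $\pi_0(l)$ be a most frequent color on the edges from $x$ to $U_l$; it occurs at least $|U_l|/3\ge s$ times. If $\pi_0$ imitates no vertex, then we take $\pi:=\pi_0$.

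Suppose instead that $\pi_0$ imitates $j$. Since $x$ does not follow $j$, there are $l\ne j$ and a color $i\ne\kappa(jl)$ such that $x$ has at least $(\eta-\delta)n/30\ge s$ edges of color $i$ to $U_l$. Obtain $\pi$ from $\pi_0$ by setting $\pi(l):=i$. Then $\pi$ does not imitate $j$. Nor does it imitate any $j'\ne j$, because Lemma~\ref{lem:K16}(iv) provides $p\notin\{j,j',l\}$ with $\pi(p)=\kappa(jp)\ne\kappa(j'p)$.

Let $b:=\min_l|U_l|$, so that $b\ge2s$. In each $U_l$, choose a set $W_l$ of $s$ vertices joined to $x$ in color $\pi(l)$, and a set $W_l'$ of $b-s$ further vertices. Split $\bigcup_lW_l$ uniformly at random into $s$ transversals, and split $\bigcup_lW'_l$ in the same way into $b-s$ transversals. The colors of the edges from $x$ to a transversal form a pattern. By Lemma~\ref{lem:pattern}, we may select two disjoint edges in each transversal of the first kind and one edge in each transversal of the second kind, so that every selected edge is faulty or forms a monochromatic triangle with $x$. The selected edges form a matching of size $b+s$.

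Call a cross edge \emph{unavailable} if it is faulty or belongs to an earlier matching. There are at most $2\delta n^2+|X|n\le3\delta n^2$ such edges, and each lies inside one of our transversals with probability at most $1/s$. So, for some outcome, at most $3\delta n^2/s\le120\delta n/\eta$ selected edges are unavailable. Discarding them leaves a matching $M_x$ with
\[
|M_x|\ \ge\ \frac n{16}-2\delta n+\frac{\eta n}{40}-\frac{120\delta n}{\eta}\ >\ \frac n{16}.
\]

\medskip\noindent\emph{Step 3: a triangle on a faulty edge.}
We perform this step only if $X=\emptyset$ and there is a faulty edge $vw$, say of color $i$, with $v\in U_j$ and $w\in U_l$. Take $p$ from Lemma~\ref{lem:K16}(iii). Since $|U_p|>4\eta n$, there is $z\in U_p$ such that neither $vz$ nor $wz$ is faulty. We add the monochromatic triangle $vwz$ to the packing.

After Steps 2 and 3, each vertex lies in at most $\max\{|X|,2\}\le\delta n$ used cross edges.

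\medskip\noindent\emph{Step 4: triangles on the edges inside the parts.}
Each color class of $\kappa$ is $5$-regular, so it can be oriented with all out-degrees at least $2$. (Join a new vertex to all sixteen vertices, and follow an Euler tour.) Fix such an orientation for each color.

Let $uv$ be an edge of color $i$ inside $U_j$, and let $l,l'$ be two out-neighbors of $j$ in color $i$. Give $uv$ the list of all $w\in U_l\cup U_{l'}$ such that $uw$ and $vw$ are both non-faulty and unused. For each such $w$, the triangle $uvw$ is monochromatic. The list has size at least
\[
2\Big(\frac n{16}-2\delta n\Big)-2(2\eta+\delta)n\ \ge\ |U_j| .
\]
By Theorem~\ref{thm:HJ}, applied in each $U_j$, we can choose a vertex $w(uv)$ from each list so that incident edges receive different vertices. We add all the triangles $\{u,v,w(uv)\}$ to the packing.

These triangles are edge-disjoint. Indeed, consider a cross edge $uw$ with $u\in U_j$ and $w\in U_l$, where $jl$ is oriented from $j$ to $l$. It can be used only by an edge $uv$ inside $U_j$ with $w(uv)=w$, and there is at most one such edge.

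\medskip\noindent\emph{Step 5: counting.}
Step 4 contributes
\[
\sum_{j=1}^{16}\binom{|U_j|}{2}\ \ge\ g(n-|X|)\ \ge\ g(n)-\frac{|X|n}{16}
\]
triangles. If $X\ne\emptyset$, then Step 2 contributes more than $|X|n/16$ others, contradicting $\nu(\chi)\le g(n)$. Thus $X=\emptyset$, and Step 4 alone shows that $\nu(\chi)\ge g(n)$. A faulty edge would give one more triangle by Step 3, and an unbalanced partition would make the displayed sum larger than $g(n)$. Hence $\chi$ is a balanced blow-up of $\kappa$.
\end{proof}

\section{Bounds from Ramsey colorings}

\subsection{Two constructions}

The two terms in Corollary~\ref{cor:mh} correspond to two constructions, and comparing them explains why the cases $r=2$ and $r=3$ have different extremal colorings.

The first is a balanced blow-up of a good $r$-coloring of $K_{N_r}$. Every monochromatic triangle uses an edge inside a part, so
\begin{equation}\label{eq:first}
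f_r(n)\le g_{N_r}(n).
\end{equation}
Here the edges inside the parts play the role of heavy edges.

The second is a balanced blow-up of a good $(r-1)$-coloring of $K_{N_{r-1}}$, with all edges inside the parts given color $r$. Every monochromatic triangle now lies within a part, so $f_r(n)\le g_{N_{r-1}}(n)/3$. Here the edges inside the parts play the role of medium edges.

For $r=2$, the two constructions give about $n^2/10$ and $n^2/12$, and the second is better. For $r=3$, they give about $n^2/32$ and $n^2/30$, and the first is better. By contrast, Cummings, Kr\'al', Pfender, Sperfeld, Treglown, and Young~\cite{CKPSTY} showed that the second construction minimizes the total \emph{number} of monochromatic triangles in a large $3$-colored complete graph.

\subsection{Any number of colors}

We now prove Proposition~\ref{prop:allr}, by combining Lemma~\ref{lem:label} with a partition argument of Lov\'asz~\cite{Lov}.

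\begin{proof}
The upper bound is~\eqref{eq:first}. For the lower bound, take the labeling from Lemma~\ref{lem:label}, and give light, medium, and heavy edges the weights $0$, $1$, and $2$.

Consider any $k\ge1$ vertices, and let $D$ be the maximum weighted degree of the graph that they induce. Partition them into $q:=\lfloor D/2\rfloor+1$ classes so as to minimize the total weight inside the classes. Each vertex then has weighted degree at most $D/q<2$ into its own class, as otherwise we could move it. So no class contains a heavy edge, and the medium edges in a class form a matching. A monochromatic triangle in a class would have two light edges and no heavy edge, which is impossible. Each class therefore has at most $N_r$ vertices. It follows that $k\le(D/2+1)N_r$, that is, $D\ge2k/N_r-2$.

Deleting vertices of maximum weighted degree one at a time, we obtain
\[
3\nu^*(\chi)\ \ge\ m+2h\ \ge\ \sum_{k=1}^n\Big(\frac{2k}{N_r}-2\Big)\ \ge\ \frac{n^2}{N_r}-2n .
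\]
Theorem~\ref{thm:HR} completes the proof.
\end{proof}

\section{Concluding Remarks}

\subsection{Four or more colors}

We have not determined $f_r(n)$ for any $r\ge4$. Theorem~\ref{thm:frac} is sharp for three colors because $N_3=a_3$, and this equality is known to fail for larger $r$. For four colors, Theorem~\ref{thm:frac} and Chung's bound $N_4\ge50$~\cite{Chu} give
\[
\frac{n^2}{130}-o(n^2)\le f_4(n)\le\frac{n^2}{100}.
\]
It may be possible to answer the following question without knowing $N_r$.

\begin{ques}
Is $f_r(n)=g_{N_r}(n)$ for every $r\ge4$ and every sufficiently large $n$?
\end{ques}

\subsection{Jacobson's conjecture}

Corollary~\ref{cor:same} follows from the bound on the total because the extremal colorings let us share the triangles evenly among the colors. With two colors, the coloring that minimizes the total has all its monochromatic triangles in one color. Our argument therefore does not prove Jacobson's conjecture. Our labelings record only what happens in triangles with two light edges, and we expect that a proof would also have to use triangles with exactly one light edge, as the rules in~\cite{DP,DLP} do.

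\end{document}
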